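\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.54cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eh}{\widehat{\mathbb{E}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Fh}{\widehat F}
\newcommand{\cS}{\mathcal S}
\newcommand{\Zs}{Z^\star}
\newcommand{\so}{\bm s^\star}
\newcommand{\sh}{\widehat{\bm s}}
\newcommand{\De}{{\bm\Delta}}

\title{Near-Optimal Sample Complexity of\\ Data-Driven Appointment Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study how many days of data are needed to schedule $n$ appointments on a single server at an expected cost within a factor $1+\epsilon$ of the optimum. The service durations may be arbitrarily correlated and need only have finite means. The answer is governed by the ratio $\Lambda$ of the total cost rate of the system to its smallest cost rate, which is of order $n$ when the costs are comparable. We prove that sample average approximation succeeds with probability $1-\delta$ from $O(\Lambda(\log^2 n+\log(1/\delta))/\epsilon^2)$ days. For homogeneous costs, we prove that every method, distributionally robust or not, needs $\Omega(\Lambda\log(1/\delta)/\epsilon^2)$ days. In the classical convex model, a sharper upper bound matches the lower bound up to an absolute constant once $\delta\le 1/n$ and $\epsilon\le 1/\log(2n)$. We also determine, up to logarithms, the best approximation factor attainable from scarce data. The main upper bound requires no convexity and allows arbitrary constraints on the schedule. It extends to Wasserstein distributionally robust scheduling, to correlated no-shows, and to project networks.
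\end{abstract}

\section{Introduction}

Appointment scheduling (AS) has been studied since Bailey's work on outpatient clinics~\cite{Bailey}. A scheduler assigns arrival times to a sequence of appointments with random durations, and pays for the waiting of the appointees and for the idleness and overtime of the server. When the distribution of the durations is known, this is a well-understood stochastic program~\cite{DG,BQ}. In a clinic or an operating room, however, the scheduler only has the records of some number $N$ of past days.

The simplest response is sample average approximation (SAA), which minimizes the average cost over those days. Since SAA may overfit, Jiang, Ryu, and Xu~\cite{JRX} asked whether a distributionally robust optimization (DRO) model can learn more from a small data set and remain tractable. Their model, W-DRAS, protects against a Wasserstein ball around the empirical distribution. They showed that it is consistent and, for a rectangular support, solvable in polynomial time. Their finite-data guarantee, however, uses a radius that decays no faster than $N^{-1/n}$. In their experiments, a few dozen days are enough for both W-DRAS and SAA to do well.

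Two basic questions remain. How many days does a near-optimal schedule require? Can any method manage with substantially fewer than SAA?

This paper answers both questions up to logarithmic factors, in the worst case over all distributions. When the cost rates are comparable, about $n/\epsilon^2$ days are necessary and sufficient for a relative error of $\epsilon$, and SAA attains this bound. The hard instances are newsvendor problems with a single decision. Hence, up to logarithms, learning all $n$ arrival times costs no more data than learning one.

\subsection{Literature review}

The closest work is that of Begen, Levi, and Queyranne~\cite{BLQ}. They introduced the criterion that we use and proved that polynomially many samples suffice for SAA, with no assumption of independence. Their analysis rests on convexity and subgradient estimates. For comparable costs, their bound is of order $n^6\epsilon^{-2}\log(n/\delta)$; we quote this exponent from memory, and none of our arguments depends on it. Ge et al.~\cite{Ge} obtained a polynomial sample bound for piecewise linear costs. We are not aware of an earlier near-linear upper bound for AS, or of a lower bound.

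For the newsvendor, distribution-free relative guarantees were introduced by Levi, Roundy, and Shmoys~\cite{LRS} and sharpened in~\cite{LPU}. Cheung and Simchi-Levi~\cite{CS} gave a matching lower bound, and our lower bound uses the same kind of two-point argument. See~\cite{BM,CM} for exact and unified analyses. General results on SAA~\cite{SDR}, including recent bounds that avoid metric entropy~\cite{LT}, control the additive error in terms of diameters and gradient moments. They do not directly give a relative guarantee, because the optimal cost can be arbitrarily small compared with these quantities.

DRO models of AS based on moments appear in~\cite{Kong,Mak}. The guarantee in~\cite{JRX} follows the approach of~\cite{EK}, in which the ball must contain the true distribution. Gao~\cite{Gao} showed that a radius of order $N^{-1/2}$ can suffice for loss classes of controlled complexity. Recent computational work on Wasserstein DRO includes AS among its applications~\cite{Meng}.

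Our tools are classical. We use chaining with brackets~\cite{Oss}, concentration in multiplicative form as in localized risk bounds~\cite{BBM}, and rounding to a randomly shifted grid. The way that we balance the number of schedules against their effect on the cost resembles Karger's analysis of sampled cuts~\cite{Karger}.

\subsection{Our contributions}

Let $\Lambda$ be the cost ratio defined in \eqref{eq:Lambda}. Our results are as follows.
\begin{enumerate}
\item SAA is $(1+\epsilon)$-optimal with probability $1-\delta$ from $O(\Lambda(\log^2n+\log(1/\delta))/\epsilon^2)$ days, for every distribution with finite means, all positive costs, and every closed set of feasible schedules (Theorem~\ref{thm:main}).
\item For homogeneous costs, every method needs $\Omega(\Lambda\log(1/\delta)/\epsilon^2)$ days (Theorem~\ref{thm:lower}). A refined analysis of the classical convex model matches this bound up to an absolute constant when $\epsilon$ and $\delta$ are small (Theorem~\ref{thm:sharp}). When $N\le\Lambda$, the best attainable approximation factor is $\Lambda/N$ up to logarithms.
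\item W-DRAS with a small radius has the same sample complexity as SAA. With bounded support, its optimal value bounds the out-of-sample cost at every radius, up to an error that decays at a rate independent of $n$ (Theorem~\ref{thm:dro}).
\item The main upper bound extends to correlated no-shows and to project networks (Theorems~\ref{thm:ns} and~\ref{thm:net}).
\end{enumerate}

\subsection{Paper structure and notation}

Section~\ref{sec:dur} treats random service durations, and Section~\ref{sec:ns} adds no-shows and networks. Section~\ref{sec:lower} gives the lower bounds, and Section~\ref{sec:concl} concludes. All proofs are in the Appendix.

\noindent{\bf Notation:} We write $[n]=\{1,\dots,n\}$ and $a^+=\max\{a,0\}$, and we assume $n\ge2$. The all-ones vector is $\bm e$ and the unit vectors are $\bm e_i$. The symbol $\Eh$ denotes the average over $N$ i.i.d.\ samples. The letters $K,K_0,K_1,K_2$ denote absolute constants. Throughout, $\epsilon\in(0,1]$, $\delta\in(0,1)$, and
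\[
L:=\log^2(2n)+\log(1/\delta).
\]

\section{Random Service Durations}\label{sec:dur}

Section~\ref{sec:model} describes the model. Section~\ref{sec:upper} bounds the sample size for SAA, and Section~\ref{sec:dro} draws the consequences for W-DRAS.

\subsection{Model and cost ratio}\label{sec:model}

A schedule $\bm s\in\RR^n$ allots time $s_i$ to appointment $i$. The arrival times are $x_1=0$ and $x_{i+1}=x_i+s_i$, where $x_{n+1}$ is the planned end of the day. We write $\bm x(\bm s)$ for this vector. Given durations $\bm u$, the waiting times and idle times are $w_1=0$ and
\begin{equation}\label{eq:lindley}
w_{i+1}=(w_i+u_i-s_i)^+,\qquad v_i=(s_i-u_i-w_i)^+\qquad\forall\, i\in[n],
\end{equation}
where $w_{n+1}$ is the overtime. The cost of the day is
\[
f(\bm s,\bm u):=\sum_{i=2}^n c_iw_i+\sum_{i=1}^n d_iv_i+Cw_{n+1}.
\]
\begin{assumption}\label{ass}
The rates $c_i$, $d_i$, and $C$ are positive, $\E\|\bm u\|_1<\infty$, and the set $\cS\subseteq\RR^n$ of feasible schedules is nonempty and closed.
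\end{assumption}
This assumption is in force throughout. It covers the set $\{\bm s\ge0:\bm e^\top\bm s\le T\}$ of~\cite{JRX}, as well as nonconvex restrictions such as fixed time slots. We put
\[
F(\bm s):=\E f(\bm s,\bm u),\qquad \Fh(\bm s):=\Eh f(\bm s,\bm u),\qquad \Zs:=\min_{\bm s\in\cS}F(\bm s).
\]
For $\tau\ge0$, a \emph{$\tau$-SAA schedule} is any $\sh\in\cS$ with $\Fh(\sh)\le\min_{\cS}\Fh+\tau$. An \emph{SAA schedule} is one with $\tau=0$.

The total cost rate, the smallest cost rate, and their ratio are
\begin{equation}\label{eq:Lambda}
Q:=\sum_{i=2}^n\big(c_i+|d_i-d_{i-1}|\big)+C+d_n,\qquad
\kappa:=\min\{c_2,\dots,c_n,d_1,\dots,d_n,C\},\qquad \Lambda:=\frac Q\kappa .
\end{equation}
For homogeneous rates $c_i=c$ and $d_i=d$, this gives $\Lambda=((n-1)c+C+d)/\min\{c,d,C\}$. Two properties of $f$ drive the analysis.

\begin{lemma}\label{lem:two}
For all $\bm s,\bm s',\bm u\in\RR^n$,
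\[
|f(\bm s,\bm u)-f(\bm s',\bm u)|\le2Q\|\bm x(\bm s)-\bm x(\bm s')\|_\infty
\quad\text{and}\quad
f(\bm s,\bm u)+f(\bm s',\bm u)\ge\tfrac\kappa2\|\bm s-\bm s'\|_1 .
\]
\end{lemma}

The second inequality shows that $F$ and $\Fh$ are coercive, so their minima over $\cS$ are attained. We fix a minimizer $\so$ of $F$ over $\cS$.

\subsection{Sample complexity of SAA}\label{sec:upper}

Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ with the following properties.
\begin{enumerate}
\item[(i)] Fix $\tau\ge0$. If $N\ge K\Lambda L/\epsilon^2$, then with probability at least $1-\delta$, every $\tau$-SAA schedule $\sh$ satisfies $F(\sh)\le(1+\epsilon)(\Zs+\tau)$.
\item[(ii)] For every $N\ge1$, with probability at least $3/4$, every SAA schedule $\sh$ satisfies
\[
F(\sh)\le K\Big(1+\frac{\Lambda\log^2(2n)}{N}\Big)\Zs.
\]
\end{enumerate}
\end{theorem}

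The proof exploits the fact that the two inequalities of Lemma~\ref{lem:two} involve different norms. The second confines all good schedules to an $\ell_1$-ball of radius $R=O(\Zs/\kappa)$. The first says that only the largest error in the arrival times matters. At resolution $R/m$ in the arrival times, the ball has only $(2n+1)^m$ representatives, and refining such a representative changes the cost by $O(QR/m)$. The product of this change and the logarithm of the count does not grow with $m$. Each resolution therefore contributes $O(QR\log n)$, where a covering at a single resolution would pay a factor of $n$.

Since nothing else about AS is used, we prove part (i) in a more general form. Take a tree on the nodes $1,\dots,n+1$, with oriented edges numbered $1,\dots,n$. Let $\bm x(\bm s)$ be the vector with $x_1=0$ whose increment along edge $a$ is $s_a$. In AS, the tree is a path.

\begin{proposition}\label{prop:general}
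Let $\bm\xi$ be a random element, and let $g(\bm s,\bm\xi)\ge0$ be integrable for each $\bm s\in\RR^n$. Suppose that there are constants $0<\kappa\le Q$ and $\pi\in(0,1]$, and indicators $\chi_a(\bm\xi)\in\{0,1\}$ with $\E\chi_a\ge\pi$, such that for all $\bm s,\bm s',\bm\xi$,
\begin{align}
|g(\bm s,\bm\xi)-g(\bm s',\bm\xi)|&\le2Q\|\bm x(\bm s)-\bm x(\bm s')\|_\infty,\tag{P1}\label{P1}\\
g(\bm s,\bm\xi)+g(\bm s',\bm\xi)&\ge\frac\kappa2\sum_{a=1}^n\chi_a(\bm\xi)|s_a-s'_a|.\tag{P2}\label{P2}
\end{align}
Then Theorem~\ref{thm:main}(i) holds with $g$ in place of $f$ and $Q/(\pi\kappa)$ in place of $\Lambda$.
\end{proposition}

In the classical convex model, the squared logarithm can be moved to a lower-order term.

\begin{theorem}\label{thm:sharp}
Suppose that $d_i-d_{i-1}\le c_i$ for $2\le i\le n$, and that $\cS$ contains a minimizer of $F$ over $\RR^n$. The latter holds when $\bm u\ge0$ and $\cS=\RR^n_+$. If
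\[
N\ge K\Lambda\left(\frac{\log(2n/\delta)}{\epsilon^2}+\frac{\log^2(2n)}{\epsilon}\right),
\]
then with probability at least $1-\delta$, every SAA schedule $\sh$ satisfies $F(\sh)\le(1+\epsilon)\Zs$.
\end{theorem}

\begin{remark}
Under the condition $d_i-d_{i-1}\le c_i$, the cost $f$ is the value of a linear program~\cite{DG}. For polyhedral $\cS$, an SAA schedule is then found by a linear program with $O(nN)$ variables. Theorem~\ref{thm:main} itself is a statistical statement and holds whether or not SAA is tractable.
\end{remark}

\subsection{Consequences for Wasserstein DRO}\label{sec:dro}

The W-DRAS model of~\cite{JRX} minimizes over $\cS$ the largest expected cost among the distributions within a given $p$-Wasserstein distance of the empirical one. The distance is built on the $\ell_p$-norm, and the distributions live on a set that contains the samples. We denote an optimal schedule by $\sh_{\rm W}$ and the optimal value by $\widehat Z_{\rm W}$.

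\begin{theorem}\label{thm:dro}
\begin{enumerate}
\item[(i)] Let $p=1$, and let the radius be at most a fixed $\alpha\ge0$. If $N\ge K\Lambda L/\epsilon^2$, then with probability at least $1-\delta$, we have $F(\sh_{\rm W})\le(1+\epsilon)(\Zs+2Q\alpha)$.
\item[(ii)] Suppose that $\|\bm u\|_1\le R$ almost surely and that $\|\bm s\|_1\le R$ on $\cS$. Fix $\theta\in(0,1/2]$. With probability at least $1-\delta$, simultaneously for all $p\ge1$ and all radii,
\[
F(\sh_{\rm W})\le(1+2\theta)\widehat Z_{\rm W}+\frac{KQRL}{\theta N}.
\]
\end{enumerate}
\end{theorem}

Part (ii) does not require the ball to contain the true distribution. Since it is uniform in the radius, it also covers the cross-validated radius used in the experiments of~\cite{JRX}.

\section{Random No-Shows and Project Networks}\label{sec:ns}

\subsection{No-shows}

Let $\lambda_i\in\{0,1\}$ indicate that appointee $i$ shows up, and put $\lambda_{n+1}=1$. Now $u_i$ is the time actually spent on appointment $i$, and the waiting of an absent appointee is not charged. With $\bm w$ and $\bm v$ as in \eqref{eq:lindley} and $\bm\xi=(\bm u,\bm\lambda)$, the cost is
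\begin{equation}\label{eq:ns}
g(\bm s,\bm\xi):=\sum_{i=2}^n c_i\lambda_iw_i+\sum_{i=1}^n d_iv_i+Cw_{n+1}.
\end{equation}

\begin{theorem}\label{thm:ns}
Let $(\bm u,\bm\lambda)$ have any joint distribution such that $\PP\{\lambda_i=\lambda_{i+1}=1\}\ge\pi>0$ for all $i\in[n]$. Then Theorem~\ref{thm:main}(i) holds for the cost \eqref{eq:ns}, with $\Lambda/\pi$ in place of $\Lambda$.
\end{theorem}

For example, if every no-show probability is at most $0.4$, then $\pi=0.2$ is valid under any dependence.

\subsection{Project networks}

Consider a directed acyclic graph on the events $1,\dots,n+1$. Each arc $a$ has a random duration $u_a$ with finite mean. Event $i$ is planned for time $x_i$, with $x_1=0$, and takes place at time
\[
t_i:=\max\Big\{x_i,\ \max_{a=(k,i)}(t_k+u_a)\Big\}.
\]
Its delay $w_i=t_i-x_i$ costs $c_i>0$ per unit. The buffer $v_a=t_i-t_k-u_a$ on arc $a=(k,i)$ costs $d_a\ge0$ per unit. This describes, for instance, planned lead times in an assembly system.

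\begin{theorem}\label{thm:net}
Suppose that the arcs with $d_a>0$ contain a spanning tree $\mathcal T$ of the underlying undirected graph, with maximum degree $\nu$. Then, for any nonempty closed set of feasible plans, Theorem~\ref{thm:main}(i) holds for the cost $\sum_ic_iw_i+\sum_ad_av_a$, with $\Lambda$ replaced by
\[
\frac{\sum_ic_i+\sum_ad_a}{\min\{\min_{a\in\mathcal T}d_a,\ 2\min_ic_i/\nu\}}.
\]
\end{theorem}

\section{Lower Bounds}\label{sec:lower}

We return to the model of Section~\ref{sec:dur}. A \emph{method} is any rule, possibly randomized, that maps $N$ samples to a schedule in $\cS$. This includes DRO with any ambiguity set and any way of calibrating it.

\begin{theorem}\label{thm:lower}
Let $c_i=c$, $d_i=d$, and $C\ge\min\{c,d\}$. Suppose that $\cS$ contains $\bm e$, $\bm e+\bm e_1$, and $\bm e+\bm e_2$. There are two vectors $\bm u^0,\bm u^1\in\{1,2\}^n$ with the following properties.
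\begin{enumerate}
\item[(i)] Suppose that, for every distribution on $\{\bm u^0,\bm u^1\}$, a method achieves $F(\sh)\le(1+\epsilon)\Zs$ with probability at least $1-\delta$. Then
\[
N\ge\frac{\Lambda}{288\,\epsilon^2}\log\frac1{4\delta}.
\]
\item[(ii)] Suppose that, for every such distribution, a method achieves $F(\sh)\le\Gamma\Zs$ with probability at least $3/4$. Then $\Gamma\ge\Lambda/(8N)$.
\end{enumerate}
If $d\le c$, the two vectors differ in only one coordinate, so the durations are independent.
\end{theorem}

\begin{remark}
Take homogeneous costs as above, nonnegative durations, and $\cS=\RR^n_+$. For $\delta\le\min\{1/n,1/16\}$ and $\epsilon\le1/\log(2n)$, Theorems~\ref{thm:sharp} and~\ref{thm:lower} show that the sample complexity is
\[
\Theta\left(\frac{(n-1)c+C+d}{\min\{c,d\}}\cdot\frac{\log(1/\delta)}{\epsilon^2}\right),
\]
with absolute constants. For all $\epsilon\le1$ and $\delta\le1/16$, Theorem~\ref{thm:main} is within a factor $O(\log^2(2n))$ of the lower bound.
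\end{remark}

\begin{remark}
These are worst-case statements. They are compatible with the gains of W-DRAS over SAA observed in~\cite{JRX} for particular distributions. They show that, without assumptions on the distribution, robustification can improve the sample size guarantee by at most a polylogarithmic factor.
\end{remark}

\section{Conclusions}\label{sec:concl}

We determined the distribution-free sample complexity of appointment scheduling up to a factor $O(\log^2n)$, and up to a constant in the convex model at high accuracy and confidence. It is linear in the cost ratio $\Lambda$, and it is attained by SAA and by W-DRAS with a small radius. We did not remove the logarithms for constant $\epsilon$ and $\delta$, and we did not optimize the constants. Our lower bounds cover homogeneous costs only. It would also be useful to identify distributional assumptions under which the number of days needed does not grow with $n$.

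\section*{Appendix}

We use two standard consequences of the Chernoff and Bernstein inequalities~\cite[Chapter~2]{BLM}. Let $h$ be a fixed function with values in $[0,b]$, and let $t>0$. Each of the bounds
\[
\Eh h\ge\E h-\sqrt{2bt\,\E h/N},\qquad \Eh h\le\E h+\sqrt{2bt\,\E h/N}+2bt/(3N)
\]
holds with probability at least $1-e^{-t}$. By the inequality of arithmetic and geometric means, for $\theta\in(0,1]$ they imply, respectively,
\begin{align}
\Eh h&\ge(1-\theta)\E h-\frac{bt}{2\theta N},\label{eq:low}\\
\Eh h&\le(1+\theta)\E h+\frac{2bt}{\theta N}.\label{eq:up}
\end{align}
Dividing $\delta$ by a constant changes $L$ by at most a constant factor, and $\log(2n/\delta)\le L$. We also use $\|\bm x(\De)\|_\infty\le\|\De\|_1$ repeatedly.

\subsection*{Proof of Lemma~\ref{lem:two}}

We prove \eqref{P1} and \eqref{P2} for the cost \eqref{eq:ns}, with $\chi_i=\lambda_i\lambda_{i+1}$. The lemma is the case $\bm\lambda=\bm e$.

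First, define the start times by $t_1=0$ and $t_{i+1}=\max\{x_{i+1},t_i+u_i\}$. Then $w_i=t_i-x_i$ and $v_i=t_{i+1}-t_i-u_i$. Suppose that every $x_i$ changes by at most $\eta$. By induction, so does every $t_i$, and hence every $w_i$ changes by at most $2\eta$. Moreover,
\[
\sum_{i=1}^nd_iv_i=\sum_{i=2}^n(d_{i-1}-d_i)t_i+d_nt_{n+1}-\sum_{i=1}^nd_iu_i .
\]
The cost therefore changes by at most $2Q\eta$, which is \eqref{P1}.

Second, \eqref{eq:lindley} gives
\begin{equation}\label{eq:flow}
s_i-u_i=v_i+w_i-w_{i+1}\qquad\forall\,i\in[n].
\end{equation}
It follows that
\[
\sum_{i=1}^n\chi_i|s_i-u_i|\le\sum_{i=1}^n(v_i+\lambda_iw_i+\lambda_{i+1}w_{i+1})\le\frac2\kappa\, g(\bm s,\bm\xi).
\]
Adding the same bound for $\bm s'$ and using the triangle inequality gives \eqref{P2}. \qed

\subsection*{Proof of Proposition~\ref{prop:general}}

In this subsection, $F$, $\Fh$, $\so$, and $\Zs$ refer to $g$, and $\Lambda:=Q/(\pi\kappa)$. The function $F$ is continuous by \eqref{P1} and coercive by \eqref{P2}, so $\so$ exists. We write $g^\star(\bm\xi):=g(\so,\bm\xi)$ and $\mathcal B_R:=\{\De\in\RR^n:\|\De\|_1\le R\}$. We first prove four lemmas.

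\begin{lemma}[Nets]\label{lem:net}
Let $R>0$. For $k\ge1$, put $\eta_k=2^{-k}R$ and $A_k=\eta_k\mathbb Z^n\cap\mathcal B_R$. Every $\De\in\mathcal B_R$ has an approximation $\De^k\in A_k$ with $\|\bm x(\De)-\bm x(\De^k)\|_\infty\le\eta_k$. In addition,
\[
\sum_{k\ge1}2^{-k}\log|A_k|\le\log_2(n)\log(2n+1)+7.
\]
\end{lemma}
\begin{proof}
Let $\bm x=\bm x(\De)$, let $U$ be uniform on $[0,1)$, and put $\widetilde x_i=\eta_k\lfloor x_i/\eta_k+U\rfloor$. Then $\widetilde x_1=0$, $|\widetilde x_i-x_i|\le\eta_k$, and $\E\widetilde x_i=x_i$. The rounding is monotone, so the increment of $\widetilde{\bm x}$ along edge $a$ never has the opposite sign to $\Delta_a$. Its expected absolute value is therefore $|\Delta_a|$. Hence, for some value of $U$, the vector of increments has $\ell_1$-norm at most $R$. We take this vector as $\De^k$.

Now let $m=2^k$. An integer vector of $\ell_1$-norm at most $m$ is a sum of $m$ vectors from $\{\bm0,\pm\bm e_1,\dots,\pm\bm e_n\}$, so $|A_k|\le(2n+1)^m$. We use this bound for the at most $\log_2n$ indices with $m\le n$. For $m>n$, choosing signs and absolute values gives
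\[
|A_k|\le2^n\binom{m+n}{n}\le\Big(\frac{4em}{n}\Big)^n.
\]
Since $\log(4ez)/z$ is decreasing for $z\ge1$, these indices contribute at most $\sum_{i\ge0}2^{-i}\log(4e\,2^i)<7$.
\end{proof}

\begin{lemma}[Uniform lower tail]\label{lem:chain}
Let $G,R>0$. Let $\{\phi_\De:\De\in\mathcal B_R\}$ be measurable functions of $\bm\xi$ that satisfy, pointwise,
\[
0\le\phi_\De\le2GR,\qquad|\phi_\De-\phi_{\De'}|\le G\|\bm x(\De)-\bm x(\De')\|_\infty.
\]
Fix $\theta\in(0,1)$. With probability at least $1-\delta$,
\[
\Eh\phi_\De\ge(1-\theta)\E\phi_\De-\frac{K_0GRL}{\theta N}\qquad\forall\,\De\in\mathcal B_R.
\]
\end{lemma}
\begin{proof}
For each $\De$, fix approximations $\De^1,\De^2,\dots$ as in Lemma~\ref{lem:net}, and put $\eta_0=R$. Define $\psi_0=0$ and
\[
\psi_k=\max\{\psi_{k-1},\ \phi_{\De^k}-G\eta_k\}\qquad(k\ge1).
\]
For every $k\ge0$, we have $0\le\phi_\De-\psi_k\le2G\eta_k$. Consequently, the increments $h_k=\psi_k-\psi_{k-1}$ satisfy
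\[
0\le h_k\le2G\eta_{k-1}=4G\eta_k,\qquad \phi_\De=\sum_{k\ge1}h_k,
\]
and the series converges uniformly.

The function $h_k$ is determined by $(\De^1,\dots,\De^k)$. As $\De$ varies, it therefore ranges over a deterministic family of at most $\prod_{j\le k}|A_j|$ functions. Apply \eqref{eq:low} to each member of this family, with $b=4G\eta_k$ and
\[
t_k=\sum_{j\le k}\log|A_j|+k\log2+\log(1/\delta).
\]
The total failure probability is at most $\sum_{k\ge1}2^{-k}\delta=\delta$. Outside the failure event, summing over $k$ gives, for every $\De$,
\[
\Eh\phi_\De\ge(1-\theta)\E\phi_\De-\frac{2GR}{\theta N}\sum_{k\ge1}2^{-k}t_k .
\]
The last sum equals $2\sum_{j\ge1}2^{-j}\log|A_j|+2\log2+\log(1/\delta)$, which is $O(L)$ by Lemma~\ref{lem:net}.
\end{proof}

The cost $g$ may have heavy tails. The next lemma removes them by subtracting a term that does not depend on the schedule.

\begin{lemma}[Comparison]\label{lem:compare}
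Fix $R>0$ and $\theta\in(0,1)$. With probability at least $1-\delta$, every $\bm s\in\so+\mathcal B_R$ satisfies
\[
\Fh(\bm s)-\Fh(\so)\ge(1-\theta)F(\bm s)-(1+\theta)\Zs-\frac{K_1QRL}{\theta N}.
\]
\end{lemma}
\begin{proof}
Put $G=2Q$, $\omega=(g^\star-GR)^+$, and $\phi_\De=g(\so+\De,\cdot)-\omega$. We check that $0\le\phi_\De\le2GR$ for $\De\in\mathcal B_R$. By \eqref{P1}, $|g(\so+\De,\cdot)-g^\star|\le GR$. Where $g^\star\le GR$, we have $\phi_\De=g(\so+\De,\cdot)\in[0,2GR]$. Elsewhere, $\phi_\De=g(\so+\De,\cdot)-g^\star+GR\in[0,2GR]$.

Apply Lemma~\ref{lem:chain} to this family and \eqref{eq:up} to $\phi_{\bm0}$, each with failure probability $\delta/2$. For $\bm s=\so+\De$, we obtain
\[
\Fh(\bm s)-\Fh(\so)=\Eh\phi_\De-\Eh\phi_{\bm0}
\ge(1-\theta)(F(\bm s)-\E\omega)-(1+\theta)(\Zs-\E\omega)-\frac{K_1QRL}{\theta N}.
\]
The terms in $\E\omega$ add up to $2\theta\,\E\omega\ge0$ and can be dropped.
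\end{proof}

\begin{lemma}[Localization]\label{lem:local}
Put $Z=\Zs+\tau$ and $R=32Z/(\pi\kappa)$. If $N\ge192\Lambda\log(2n/\delta)$, then with probability at least $1-\delta$, every $\bm s\in\RR^n$ with $\Fh(\bm s)\le\Fh(\so)+\tau$ lies in $\so+\mathcal B_R$.
\end{lemma}
\begin{proof}
Let $\De=\bm s-\so$ and $\ell=\|\De\|_1$. By \eqref{P1} and $\kappa\le Q$,
\[
g(\bm s,\cdot)-g^\star\ge-2Q\ell\ge\frac\kappa2\sum_a\chi_a|\Delta_a|-3Q\ell.
\]
Combining this with \eqref{P2} gives
\begin{equation}\label{eq:grow}
g(\bm s,\cdot)-g^\star\ge\frac\kappa2\sum_a\chi_a|\Delta_a|-\min\{2g^\star,3Q\ell\}.
\end{equation}
By the Chernoff bound, $\Eh\chi_a\ge\pi/2$ for all $a$, except with probability $ne^{-\pi N/8}\le\delta/2$. If $Z=0$, then $g^\star=0$ almost surely, and \eqref{eq:grow} gives $\Fh(\bm s)-\Fh(\so)\ge\pi\kappa\ell/4$. This proves the claim in that case.

Suppose that $Z>0$. The function $h=\min\{2g^\star,3QR\}$ has mean at most $2Z$ and is bounded by $3QR=96\Lambda Z$. By \eqref{eq:up} with $\theta=1$ and $t=\log(2/\delta)$, we have $\Eh h\le5Z$, except with probability $\delta/2$. If $\ell>R$, then $\min\{2g^\star,3Q\ell\}\le(\ell/R)h$. Averaging \eqref{eq:grow} over the sample then gives
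\[
\Fh(\bm s)-\Fh(\so)\ge\frac{\ell}{R}\Big(\frac{\pi\kappa R}4-5Z\Big)>3Z>\tau.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
Take $Z$ and $R$ as in Lemma~\ref{lem:local}, and let $\theta=\epsilon/8$. If $Z=0$, that lemma gives $\sh=\so$. Otherwise, apply Lemmas~\ref{lem:compare} and~\ref{lem:local}, each with failure probability $\delta/2$. Every $\tau$-SAA schedule then lies in $\so+\mathcal B_R$. Since $QR=32\Lambda Z$, it satisfies
\[
(1-\theta)F(\sh)\le(1+\theta)\Zs+\tau+O\Big(\frac{\Lambda L}{\theta N}\Big)Z.
\]
For a large enough $K$, the last term is at most $\theta Z$. Hence $F(\sh)\le\frac{1+2\theta}{1-\theta}Z\le(1+\epsilon)Z$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}

Part (i) follows from Lemma~\ref{lem:two} and Proposition~\ref{prop:general} with $\chi_a=1$ and $\pi=1$.

For part (ii), Markov's inequality gives $\Fh(\so)\le8\Zs$ with probability at least $7/8$. On this event, Lemma~\ref{lem:two} shows that every SAA schedule satisfies
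\[
\|\sh-\so\|_1\le\frac2\kappa\big(\Fh(\sh)+\Fh(\so)\big)\le R:=\frac{32\Zs}{\kappa}.
\]
If $\Zs=0$, then $\sh=\so$. Otherwise, Lemma~\ref{lem:compare} with $\theta=1/2$ and $\delta=1/8$ gives $F(\sh)\le3\Zs+4K_1QRL/N$, which is the claim. \qed

\subsection*{Proof of Theorem~\ref{thm:sharp}}

We first verify the statement about $\cS=\RR^n_+$. If $\bm u\ge0$, then $t_i\ge x_k$ for all $k\le i$. Replacing each $x_i$ by $\max_{k\le i}x_k$ therefore leaves the start times and idle times unchanged, and it does not increase any waiting time. So $F$ has a minimizer over $\RR^n$ that lies in $\RR^n_+$.

Now let $\so\in\cS$ minimize $F$ over $\RR^n$. We split $f(\bm s,\bm u)-f(\so,\bm u)$ into a linear term and a nonnegative term, and we control the two separately.

First, we set up the splitting. Let $\bm z(\bm s,\bm u)=(w_2,\dots,w_{n+1},v_1,\dots,v_n)$, and let $\bm q$ be the corresponding vector of cost rates, so that $f=\bm q^\top\bm z$. Written in terms of the start times, the cost has the coefficient $c_i+d_{i-1}-d_i\ge0$ on $t_i$ for $2\le i\le n$, and $C+d_n>0$ on $t_{n+1}$. The earliest start times are therefore optimal, and $f$ is the minimum of $\bm q^\top\bm z$ over all $\bm z\ge0$ that satisfy \eqref{eq:flow}. By linear programming duality,
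\[
f(\bm s,\bm u)=\max\{(\bm u-\bm s)^\top\bm y:\ \bm r(\bm y)\ge0\}.
\]
Here the vector $\bm r(\bm y)$ of reduced costs has the entries
\[
c_i+y_i-y_{i-1}\ \ (2\le i\le n),\qquad C-y_n,\qquad d_i+y_i\ \ (i\in[n]).
\]
Every feasible $\bm y$ satisfies $-d_i\le y_i\le C+\sum_{j>i}c_j$. Since $d_i\le d_n+\sum_j|d_j-d_{j-1}|$, all entries of $\bm r(\bm y)$ lie in $[0,Q]$.

For a convex integrand with finite expectation, the subdifferential of the expectation is the set of expectations of measurable selections of subgradients~\cite[Chapter~7]{SDR}. As $\bm0\in\partial F(\so)$, there is a measurable dual optimal solution $\bm y(\bm u)$ at $\so$ with $\E\bm y(\bm u)=\bm0$. Write $\bm r(\bm u)$ for its reduced costs, so that $\E\bm r(\bm u)=\bm q$. Define
\[
B_\De(\bm u):=f(\so+\De,\bm u)-f(\so,\bm u)+\bm y(\bm u)^\top\De.
\]
Then $B_\De\ge0$, $B_{\bm0}=0$, and $\E B_\De=F(\so+\De)-\Zs$. Since $-\bm y(\bm u)$ is a subgradient of $f(\cdot,\bm u)$, Lemma~\ref{lem:two} gives $|\bm y(\bm u)^\top\De|\le2Q\|\bm x(\De)\|_\infty$ for every $\De$. Hence the family $\{B_\De\}$ satisfies the hypotheses of Lemma~\ref{lem:chain} with $G=4Q$.

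Second, we bound the linear term. By \eqref{eq:flow}, for all $\bm y$, $\bm s$, and $\bm u'$,
\[
\bm y^\top(\bm s-\bm u')=(\bm r(\bm y)-\bm q)^\top\bm z(\bm s,\bm u').
\]
Take the expectation over $\bm u'$ with $\bm y$ fixed, and put $\bar{\bm z}(\bm s)=\E\bm z(\bm s,\bm u')\ge0$. Subtracting the resulting identities for $\bm s$ and $\so$ gives
\begin{equation}\label{eq:linear}
\bm y(\bm u)^\top(\bm s-\so)=(\bm r(\bm u)-\bm q)^\top\big(\bar{\bm z}(\bm s)-\bar{\bm z}(\so)\big).
\end{equation}
Let $\theta=\epsilon/16$. Apply \eqref{eq:low} and \eqref{eq:up}, with $\theta/2$ in place of $\theta$ and $t=\log(12n/\delta)$, to each of the $2n$ entries of $\bm r(\bm u)$. We have $q_j\ge\kappa$, and $N\ge8\Lambda t/\theta^2$ for a large enough $K$. So, with probability at least $1-\delta/3$, $|\Eh r_j-q_j|\le\theta q_j$ for all $j$. Since $\bm q^\top\bar{\bm z}(\bm s)=F(\bm s)$, identity \eqref{eq:linear} then gives
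\[
|\Eh\bm y^\top(\bm s-\so)|\le\theta\,(F(\bm s)+\Zs)\qquad\forall\,\bm s\in\RR^n.
\]

Finally, by Lemma~\ref{lem:local}, every SAA schedule lies in $\so+\mathcal B_R$ with $R=32\Zs/\kappa$, except with probability $\delta/3$. This settles the case $\Zs=0$. Otherwise, apply Lemma~\ref{lem:chain} to $\{B_\De\}$, with $1/2$ in place of $\theta$ and failure probability $\delta/3$. Writing $X=F(\sh)-\Zs$, we obtain
\[
0\ge\Fh(\sh)-\Fh(\so)\ge\frac X2-\frac{K_2\Lambda L}{N}\Zs-\theta(X+2\Zs).
\]
For a large enough $K$, the assumed sample size gives $K_2\Lambda L/N\le\epsilon/8$. Hence $\frac7{16}X\le\frac\epsilon4\Zs$, and so $X\le\epsilon\Zs$. \qed

\subsection*{Proof of Theorem~\ref{thm:dro}}

The cost depends only on $\bm s-\bm u$, and $f(\bm u,\bm u)=0$. By Lemma~\ref{lem:two}, $f$ is thus $2Q$-Lipschitz in $\bm u$ for the $\ell_1$-norm, and $f(\bm s,\bm u)\le2Q\|\bm s-\bm u\|_1$.

For part (i), it follows that the W-DRAS objective lies between $\Fh$ and $\Fh+2Q\alpha$. So $\sh_{\rm W}$ is a $2Q\alpha$-SAA schedule, and Theorem~\ref{thm:main}(i) applies.

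For part (ii), we have $0\le f(\bm s,\bm u)\le4QR$ for $\bm s\in\mathcal B_R$. Lemma~\ref{lem:chain} with $\phi_{\bm s}=f(\bm s,\cdot)$ and $G=2Q$ gives
\[
(1-\theta)F(\bm s)\le\Fh(\bm s)+\frac{2K_0QRL}{\theta N}\qquad\forall\,\bm s\in\cS.
\]
Every Wasserstein ball contains its center, so $\Fh(\sh_{\rm W})\le\widehat Z_{\rm W}$. The claim follows from $1/(1-\theta)\le1+2\theta$. \qed

\subsection*{Proofs of Theorems~\ref{thm:ns} and~\ref{thm:net}}

For Theorem~\ref{thm:ns}, conditions \eqref{P1} and \eqref{P2} were verified in the proof of Lemma~\ref{lem:two}, so Proposition~\ref{prop:general} applies.

For Theorem~\ref{thm:net}, describe a plan by its increments $s_a=x_i-x_k$ along the arcs $a=(k,i)$ of $\mathcal T$. Let $Q$ and $\kappa$ be the numerator and the denominator in the statement, and note that $\kappa\le Q$. Suppose that every $x_i$ changes by at most $\eta$. By induction in a topological order, so does every $t_i$. Each $w_i$ and each $v_a$ then changes by at most $2\eta$, which gives \eqref{P1}. Next, $s_a-u_a=v_a+w_k-w_i$ for $a=(k,i)\in\mathcal T$. Hence
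\[
\sum_{a\in\mathcal T}|s_a-u_a|\le\sum_{a\in\mathcal T}v_a+\nu\sum_iw_i\le\frac2\kappa\Big(\sum_ic_iw_i+\sum_ad_av_a\Big).
\]
The triangle inequality gives \eqref{P2} with $\chi_a=1$, and Proposition~\ref{prop:general} applies. \qed

\subsection*{Proof of Theorem~\ref{thm:lower}}

Here $\kappa=\min\{c,d\}$ and $Q=(n-1)c+C+d$. We first embed a newsvendor problem.

\begin{lemma}\label{lem:embed}
There are $\bm u^0,\bm u^1\in\{\bm e,\bm e+\bm e_1,\bm e+\bm e_2\}$ and $b\ge Q/2$ such that $f(\bm u^1,\bm u^0)=\kappa$, $f(\bm u^0,\bm u^1)=b$, and
\begin{equation}\label{eq:trade}
\frac{f(\bm s,\bm u^0)}\kappa+\frac{f(\bm s,\bm u^1)}b\ge1\qquad\forall\,\bm s\in\RR^n.
\end{equation}
\end{lemma}
\begin{proof}
In both cases below, the two equalities follow directly from \eqref{eq:lindley}. Let $I\ge0$ be the total idle time of $\bm s$ under $\bm u^0$. Since no appointment starts before its arrival time, $x_i\le\sum_{l<i}u^0_l+I$ for all $i$.

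If $d\le c$, take $\bm u^0=\bm e$, $\bm u^1=\bm e+\bm e_1$, and $b=(n-1)c+C$. Under $\bm u^1$, we have $t_i\ge i$ for $i\ge2$, whereas $x_i\le i-1+I$. Thus $w_i\ge1-I$ for all $i\ge2$, and $f(\bm s,\bm u^1)\ge b(1-I)$. Since $f(\bm s,\bm u^0)\ge dI$, we obtain \eqref{eq:trade}.

If $d>c$, take $\bm u^0=\bm e+\bm e_1$, $\bm u^1=\bm e+\bm e_2$, and $b=(n-2)c+C+d$. Put $\sigma=x_2-1$. Under $\bm u^0$, we have $w_2\ge1-\sigma$, so
\[
f(\bm s,\bm u^0)\ge c(1-\sigma)+dI\ge c(1-\sigma+I).
\]
Under $\bm u^1$, we have $v_1\ge\sigma$ and $t_i\ge i+\sigma$ for $i\ge3$, whereas $x_i\le i+I$. Thus
\[
f(\bm s,\bm u^1)\ge d\sigma+(b-d)(\sigma-I)\ge b(\sigma-I).
\]
These two bounds give \eqref{eq:trade}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\PP_p$ put mass $p$ on $\bm u^1$ and mass $1-p$ on $\bm u^0$. The schedules $\bm u^0$ and $\bm u^1$ are feasible, so $\Zs\le\min\{pb,(1-p)\kappa\}$ under $\PP_p$. For a schedule $\bm s$, write $a_0=f(\bm s,\bm u^0)/\kappa$ and $a_1=f(\bm s,\bm u^1)/b$.

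For part (i), put $\gamma=1+3\epsilon$. Choose $p_0$ and $p_1$ whose odds $o_j=p_j/(1-p_j)$ are $o_0=\kappa/(\gamma b)$ and $o_1=\gamma\kappa/b$. If $\bm s$ is $(1+\epsilon)$-optimal under $\PP_{p_0}$, then $\gamma a_0+a_1\le1+\epsilon$. If it is $(1+\epsilon)$-optimal under $\PP_{p_1}$, then $a_0+\gamma a_1\le1+\epsilon$. By \eqref{eq:trade}, the two left-hand sides add up to at least $2+3\epsilon$. So no schedule is $(1+\epsilon)$-optimal under both distributions, and the method yields a test between them with both error probabilities at most $\delta$.

The Bretagnolle--Huber inequality~\cite[Chapter~2]{Tsy} states that the two error probabilities of any test based on $N$ samples add up to at least $\frac12\exp(-N\,{\rm KL}(\PP_{p_0}\|\PP_{p_1}))$. Bounding the Kullback--Leibler divergence by the $\chi^2$-divergence, we get
\[
{\rm KL}(\PP_{p_0}\|\PP_{p_1})\le\frac{(p_1-p_0)^2}{p_1(1-p_1)}=\frac{(o_1-o_0)^2}{o_1(1+o_0)^2}\le o_1(1-\gamma^{-2})^2\le\frac8\Lambda(6\epsilon)^2.
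\]
The last step uses $\gamma\le4$ and $b\ge Q/2$. Hence $2\delta\ge\frac12\exp(-288N\epsilon^2/\Lambda)$, which proves part (i).

For part (ii), note that $\Zs=0$ under $\PP_0$. When all samples equal $\bm u^0$, the method must therefore return a schedule with $a_0=0$ with probability at least $3/4$. By \eqref{eq:trade}, such a schedule has $a_1\ge1$. Now take $p=1/(4N)$. Under $\PP_p$, all samples equal $\bm u^0$ with probability at least $3/4$. So, with probability at least $9/16>1/4$, the returned schedule costs at least $pb$, whereas $\Zs\le\kappa$. It follows that $\Gamma\ge pb/\kappa\ge\Lambda/(8N)$.
\end{proof}

\end{document}
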